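\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand\RR{\mathbb R}
\newcommand\eps{\epsilon}
\newcommand\U{\mathcal U}
\newcommand\W{\mathcal W}
\newcommand\F{\mathcal F}

\begin{document}
\title[Viscous limits at a resonant interface]{Self-similar viscous limits at a resonant coupling interface. Necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutin, Coquel and LeFloch found conditions satisfied by every self-similar viscous limit in the nonconservative coupling of two scalar conservation laws, and left their sufficiency open. We prove that these conditions are sufficient for generic fluxes, and for all strictly convex or concave fluxes, provided the Riemann data avoid countably many Lipschitz curves. Counterexamples show that neither restriction can be dropped. For arbitrary $C^2$ fluxes and arbitrary data, we identify the candidate solutions with the common points of two plane curves. Every common point is a viscous limit for some vanishing perturbation of the fluxes, and it is a limit for every such perturbation if and only if the curves cross there.
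\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and notation}

Two conservation laws $\partial_tu+\partial_xf_\pm(u)=0$, posed on $\pm x>0$, can be coupled by requiring, in a weak sense, the continuity of $u$ at $x=0$. The resulting Riemann problem may have a continuum of solutions; see Godlewski and Raviart \cite{GR} and Boutin, Chalons and Raviart \cite{BCR}. To select among them, Boutin, Coquel and Godlewski \cite{BCG} and Boutin, Coquel and LeFloch \cite{BCL1,BCL2} applied the self-similar viscosity of Dafermos \cite{Da} to a system augmented by a color function $v^\eps$.

In \cite{BCL2} the equation for $v^\eps=2\theta^\eps-1$ can be solved explicitly, and the problem becomes
\begin{gather}
\eps u''=\big(\lambda(\theta^\eps(\xi),u)-\xi\big)u',\qquad |\xi|\le M,\label{ode}\\
u(-M)=u_L,\qquad u(M)=u_R,\label{bc}
\end{gather}
where
\[
\lambda(\vartheta,k)=(1-\vartheta)f_-'(k)+\vartheta f_+'(k),\qquad
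\theta^\eps(\xi)=\int_{-M}^\xi e^{-s^2/2\eps^2}ds\Big/\int_{-M}^M e^{-s^2/2\eps^2}ds .
\]
Here $M>0$ is any bound for $|f_\pm'|$ between $u_L$ and $u_R$, for instance the one chosen in \cite{BCL2}. A limit of solutions along a sequence $\eps\to0$ is called a \emph{coupled Riemann--Dafermos (CRD) solution}.

We fix $2\le\ell\le\infty$ and take $f=(f_-,f_+)$ in the Fr\'echet space $\F=C^\ell(\RR)^2$. Nothing is assumed about inflection points. The case $u_L=u_R$ is trivial, and the substitution $u\to-u$, $f_\pm(k)\to-f_\pm(-k)$ reverses the order of the data. We therefore give all definitions for
\[
a:=u_L<b:=u_R
\]
and transfer them to decreasing data by this substitution. A second symmetry, $u(\xi)\to-u(-\xi)$, $f_\pm(k)\to f_\mp(-k)$, exchanges the two sides of the interface.

We write $\varphi[k,k']$ for the divided difference of a function $\varphi$, with $\varphi[k,k]=\varphi'(k)$, and $\theta$ for the standard Gaussian distribution function. The entropy solution of the Riemann problem with flux $\varphi$ and data $k_1\le k_2$ is given by Osher's formula \cite{Os}
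\begin{equation}\label{osher}
\W(\xi;\varphi,k_1,k_2)=\argmin_{k\in[k_1,k_2]}\big(\varphi(k)-\xi k\big)\qquad\text{for a.e. }\xi .
\end{equation}

\subsection{Main results and outline}

The following definition collects the conditions of \cite[Propositions 1.3 and 2.1, Theorems 3.1 and 4.1]{BCL2}.

\begin{definition}[Admissible pair]
An outer solution $u$ and a layer $\U$ form an \emph{admissible pair} if the following hold.
\begin{itemize}
\item[(A1)] $\U$ is a nondecreasing solution on $\RR$ of
\begin{equation}\label{layer}
\U''=\lambda(\theta(y),\U)\,\U',
\end{equation}
whose limits $\alpha=\U(-\infty)$ and $\beta=\U(+\infty)$ lie in $[a,b]$.
\item[(A2)] $f_-(\alpha)=\min_{[a,\alpha]}f_-$ and $f_+(\beta)=\min_{[\beta,b]}f_+$. Moreover, $u=\W(\cdot;f_-,a,\alpha)$ for $\xi<0$ and $u=\W(\cdot;f_+,\beta,b)$ for $\xi>0$.
\item[(A3)] $\supp u'\subset\argmin_{[-M,M]}h$, where $h(\xi)=\int_0^\xi\big(s-f_\pm'(u(s))\big)ds$ for $\pm\xi\ge0$.
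\end{itemize}
\end{definition}

Condition (A2) says that $u$ is an entropy solution on each side, and that its traces are equal to $\alpha,\beta$ or joined to them by standing Oleinik shocks. Condition (A3), whose form goes back to Tzavaras \cite{Tz}, is stated in \cite{BCL2} as an equality of sets. Only the inclusion is necessary; see Remark~\ref{rem:quad}.

We say that $u^\eps$ \emph{converges to} $(u,\U)$ if $u^\eps\to u$ in $L^1(-M,M)$ and $u^\eps(\eps\,\cdot)\to\U$ locally uniformly. The result of \cite{BCL2} is that every such limit is admissible. Its authors point out that the converse is not established there, except when there is only one candidate. To study the converse, we call a pair
\begin{itemize}
\item \emph{attainable} if, for some family $f^\eps\to f$ in $\F$, it is the limit as $\eps\to0$ of solutions of \eqref{ode}--\eqref{bc} with fluxes $f^\eps$;
\item \emph{stable} if this is so for every family $f^\eps\to f$ in $\F$.
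\end{itemize}
The data are not perturbed, and no subsequence is extracted. The choice $f^\eps=f$ shows that the outer part of a stable pair is a CRD solution. The word ``stable'' does not refer to a time evolution.

In Section~\ref{sec:curves} we construct two plane curves $\Gamma_-$ and $\Gamma_+$, independent of $\eps$, each of which divides the plane into two sides. Admissible pairs correspond bijectively to the points of $\Gamma_-\cap\Gamma_+$. Such a point is a \emph{crossing} if every neighborhood of it contains points of $\Gamma_-$ on both open sides of $\Gamma_+$.

\begin{theorem}[All fluxes and all data]\label{thm:all}
Let $f\in\F$ and $u_L\ne u_R$ be arbitrary.
\begin{enumerate}
\item A pair is attainable if and only if it is admissible.
\item A pair is stable if and only if it is admissible and corresponds to a crossing.
\end{enumerate}
\end{theorem}

By (1), no further necessary condition can hold uniformly under vanishing perturbations of the fluxes. Our main result concerns the original problem, in which the fluxes are fixed.

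\begin{theorem}[Sufficiency]\label{thm:gen}
There is a residual set $\mathcal G\subset\F$, containing all pairs in which each flux is strictly convex or strictly concave, with the following property. For every $f\in\mathcal G$ there is a countable union $\mathcal E\subset\RR^2$ of Lipschitz curves such that, if $(u_L,u_R)\notin\mathcal E$, every admissible pair is stable. For such data, $u$ is a CRD solution if and only if {\rm(A1)--(A3)} hold for some layer $\U$.
\end{theorem}

Neither the restriction on the fluxes nor the exceptional curves can be removed.

\begin{theorem}[Sharpness]\label{thm:sharp}
\ \begin{enumerate}
\item Let $f_-(k)=-k-k^5/5$ and $f_+(k)=k+k^3/3$. For all $u_L<0<u_R$, the double rarefaction with intermediate state $0$ and layer $\U\equiv0$ is admissible, even with equality in {\rm(A3)}. It is not a CRD solution.
\item Let $f_-(k)=k^2/2$ and $f_+(k)=(k+1)^2/2$. For $-1/2<u_L<0$ and $u_R=u_L-2\sqrt{1+2u_L}$, the $f_+$-shock from $u_L$ to $u_R$ with layer $\U\equiv u_L$ is admissible. It is not a CRD solution.
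\end{enumerate}
\end{theorem}

For conservative systems, Dafermos profiles near structurally stable Riemann solutions have been constructed by geometric singular perturbation theory; see Schecter \cite{Sc} and Schecter and Szmolyan \cite{SS}. Our argument is topological and needs no transversality. Its general tools are classical: shooting and winding numbers, wave operators as in scattering theory, the logarithmic variable of entry--exit problems, a Melnikov-type computation, and a category argument in the spirit of Fort \cite{Fo}.

Section~\ref{sec:half} relates the curves $\Gamma_\pm$ to the viscous equation. It also reproves the necessary conditions, since we need them for varying fluxes. Theorems~\ref{thm:all} and~\ref{thm:gen} are proved in Section~\ref{sec:converse}. Section~\ref{sec:convex} lists, for convex fluxes and all data, the CRD solutions that contain a moving wave. Section~\ref{sec:examples} treats two non-convex examples, and proves the non-uniqueness observed numerically in \cite{BCL2}.

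\section{Analysis of the interface curves}\label{sec:curves}

Solutions of \eqref{ode}--\eqref{bc} are strictly increasing, because $u'$ solves a linear homogeneous equation. Only the values of $f_\pm'$ on $[a,b]$ matter. We fix $L$ with $[a,b]\subset(-L,L)$, and we multiply the derivatives of all fluxes by a fixed smooth cutoff equal to $1$ on $[-L,L]$. All Cauchy problems below are then globally solvable.

For $z=(m,\rho)\in\RR^2$, let $\U_z$ be the solution of \eqref{layer} with $\U_z(0)=m$ and $\U_z'(0)=\max(\rho,0)$. We first compare it with viscous profiles of the separate fluxes.

\begin{lemma}[Wave operators]\label{lem:wave}
There are homeomorphisms $\Omega_\pm$ of $\RR^2$, equal to the identity on $\{\rho\le0\}$, with the following properties.
\begin{enumerate}
\item If $\rho>0$ and $V$ solves $V''=f_\pm'(V)V'$ with $(V,V')(0)=\Omega_\pm z$, then $\U_z-V\to0$ as $y\to\pm\infty$.
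\item $\Omega_\pm$ and their inverses are continuous in $(z,f)$.
\item For fluxes $f+tg$ with $g\in\F$, these maps are $C^1$ in $(z,t)$ on $\{\rho\ge0\}$. On bounded sets, they change $\rho$ by a factor between two positive constants, and their $t$-derivatives are $O(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the sign $+$. The autonomous solution with Cauchy data $\zeta=(m,p)$ is given by $V'=f_+(V)-f_+(m)+p$, $V(0)=m$. With $J=\exp\int_0^yf_+'(V)$ and $I=\int_0^yJ^{-1}$, we have
\[
V'=pJ,\qquad \partial_pV=JI,\qquad \partial_mV=J\big(1-f_+'(m)I\big).
\]
Given a solution $\U$ of \eqref{layer}, define $\zeta(y)=(m(y),p(y))$ by $(V,V')(y;\zeta(y))=(\U,\U')(y)$. Differentiating the relations $V=\U$ and $p-f_+(m)=\U'-f_+(\U)$ gives
\[
\dot m=-Iq,\qquad \dot p=\big(1-f_+'(m)I\big)q,\qquad q=(1-\theta(y))\,(f_-'-f_+')(V)\,pJ .
\]
This system has the form $\dot\zeta=pB(y,\zeta,t)$. The functions $f_\pm'(V)$, $J$, $I$ and their first derivatives in $(\zeta,t)$ are bounded by $Ce^{Cy}$, while $1-\theta(y)\le e^{-y^2/2}$. Hence
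\[
|B|+|\nabla_{\zeta,t}B|\le Ce^{-y^2/4},\qquad y\ge0,
\]
uniformly in $\zeta$ and locally uniformly in the fluxes. It follows that $p(y)$ is comparable to $p(0)$, and that the flow and its inverse converge in $C^1_{\rm loc}$, as functions of $(\zeta,t)$, when $y\to\infty$. The limit flow fixes the axis $p=0$ pointwise.

For $\rho\ge0$ we set $\Omega_+z=\zeta(\infty)$, where $\zeta(0)=z$. Properties (2) and (3) follow from Gronwall's inequality. Finally,
$|\U_z(y)-V(y;\zeta(\infty))|\le Ce^{Cy}|\zeta(y)-\zeta(\infty)|\to0$.
\end{proof}

For $m\le b$ in the first line and $m\ge a$ in the second, set
\begin{align*}
\mu_+(m)&=\min_{k\in[m,b]}f_+[m,k],& E_+(m)&=f_+(m)-\min_{[m,b]}f_+,\\
\mu_-(m)&=\max_{k\in[a,m]}f_-[k,m],& E_-(m)&=f_-(m)-\min_{[a,m]}f_- .
\end{align*}
Let $\sigma_+$ be the projection of $\mu_+$ onto $[0,M]$, and $\sigma_-$ the projection of $\mu_-$ onto $[-M,0]$. Define
\begin{equation}\label{D}
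D_\pm(m)=\sigma_\pm(m)f_\pm'(m)-\tfrac12\sigma_\pm(m)^2,\qquad r_\pm=E_\pm-D_\pm .
\end{equation}
Both $E_+$ and $D_+$ are nonnegative. For $m<b$, we have $E_+>0$ exactly when $\mu_+<0$, and $D_+>0$ exactly when $\mu_+>0$. We shall often use that $\sigma s-\sigma^2/2$ increases strictly in each variable on $0<\sigma\le s$.

Writing $(m_\pm,\rho_\pm)=\Omega_\pm z$, we now put
\begin{align*}
G_+(z)&=\max\big\{m_+-b,\ \rho_+-r_+(\min(m_+,b))\big\},\\
G_-(z)&=\max\big\{a-m_-,\ \rho_--r_-(\max(m_-,a))\big\},
\end{align*}
and $\Gamma_\pm=\{G_\pm=0\}$. Thus $\Omega_\pm\Gamma_\pm$ is the graph of $r_\pm$, completed by a downward vertical half-line at its endpoint. These definitions make sense for all $(a,b)\in\RR^2$ and $M\in(0,\infty]$. The functions $G_\pm$ are continuous in $(z,a,b,f)$. Since $r_+(m)$ is nondecreasing in $b\ge m$, and by symmetry,
\begin{equation}\label{mono}
\sgn G_+\text{ is nonincreasing in }b,\qquad \sgn G_-\text{ is nondecreasing in }a .
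\end{equation}

The two arguments $x_1,x_2$ of the maximum defining $G_+$ are global coordinates on the plane, and so are $\max(x_1,x_2)$ and $x_1-x_2$. Thus $G_+$ is the first component of a homeomorphism which, like its inverse, depends continuously on $f$. The same holds for $G_-$. In particular:
\begin{itemize}
\item[(C)] Each zero of $G=G_\pm$ has arbitrarily small neighborhoods whose intersections with $\{G>0\}$ and $\{G<0\}$ are nonempty and path connected. This holds in the plane, and also in $(z,t)$-space for fluxes $f+tg$.
\end{itemize}
By (C), a common zero is a crossing if and only if $(G_-,G_+)$ takes values in all four open quadrants in each of its neighborhoods. The notion is therefore symmetric in the two curves.

\begin{lemma}\label{lem:upper}
Let $\rho>0$ and $\beta=\U_z(+\infty)$. Then $G_+(z)>0$ if and only if $\beta>b$, and $G_+(z)=0$ if and only if $\beta\le b$ and $f_+(\beta)=\min_{[\beta,b]}f_+$. If $\beta<\infty$, then $m_+<\beta$ and $f_+>f_+(\beta)$ on $[m_+,\beta)$, so that $f_+'(\beta)\le0$. Symmetric statements hold for $G_-$.
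\end{lemma}

\begin{proof}
By Lemma~\ref{lem:wave}, $\beta$ is the limit of the solution of $V'=f_+(V)-c$, $V(0)=m_+$, where $c=f_+(m_+)-\rho_+$. So $\beta$ is the first point beyond $m_+$ at which $f_+=c$, or $+\infty$ if there is none. If $m_+\ge b$, then $G_+(z)>0$ and $\beta>b$. If $m_+<b$, then, since $\rho_+>0$ and $E_+D_+=0$,
\begin{equation}\label{signup}
\sgn G_+(z)=\sgn\big(\rho_+-E_+(m_+)\big)=\sgn\Big(\min_{[m_+,b]}f_+-c\Big).
\end{equation}
All assertions follow.
\end{proof}

\begin{proposition}\label{prop:bij}
The map $(u,\U)\mapsto z=\big(\U(0),\,\U'(0)+\min h\big)$ is a bijection from the set of admissible pairs onto $\Gamma_-\cap\Gamma_+$, and $\U=\U_z$.
\end{proposition}

\begin{proof}
Assume (A1) and (A2). If $\beta<b$, the support of the derivative of $\W(\cdot;f_+,\beta,b)$ has least element $\sigma_+(\beta)$ and some greatest element $\Lambda\le M$. By the first-order condition in \eqref{osher}, $h'=\xi-f_+'(u)$ is nonpositive on $(0,\sigma_+)$, zero a.e.\ on $(\sigma_+,\Lambda)$, and nonnegative on $(\Lambda,M)$. Hence $\min_{[0,M]}h=-D_+(\beta)$, and this value is attained on the whole support. The formula for the minimum also holds if $\beta=b$. Likewise, $\min_{[-M,0]}h=-D_-(\alpha)$.

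If $\U$ is not constant, Lemma~\ref{lem:upper} gives $f_+'(\beta)\le0\le f_-'(\alpha)$. Then $\min h=0=h(0)$, and (A3) holds automatically. By the same lemma, these pairs correspond exactly to the common points with $\rho>0$.

If $\U\equiv m\in[a,b]$, then (A2) determines $u$ and requires $E_\pm(m)=0$, while (A3) reads
\begin{equation}\label{balance}
m<b\ \Rightarrow\ D_+(m)\ge D_-(m),\qquad m>a\ \Rightarrow\ D_-(m)\ge D_+(m).
\end{equation}
On the other hand, a point with $\rho\le0$ lies on both curves exactly when $m\in[a,b]$ and $\rho\le r_\pm(m)$, with $\rho=r_+(m)$ if $m<b$ and $\rho=r_-(m)$ if $m>a$. This is equivalent to $E_\pm(m)=0$, \eqref{balance} and $\rho=-\max(D_-,D_+)(m)=\min h$.
\end{proof}

\begin{remark}\label{rem:M}\rm
Common points and crossings do not depend on the choice of the bound $M$, even if $M=\infty$ is allowed. Indeed, $\sgn G_+$ is independent of $M$ on $\{\rho>0\}\cup\{m\ge a\}$, which contains $\Gamma_-$. Similarly, $\sgn G_-$ is independent of $M$ on $\{\rho>0\}\cup\{m\le b\}$. Near a common point with $m<b$, neither $\Gamma_-$ nor the sign of $G_+$ along it depends on $M$. The case $m>a$ is symmetric.
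\end{remark}

\section{Analysis of the half-line problems}\label{sec:half}

For an increasing solution of \eqref{ode}, let $w=\eps u'$. We parametrize these solutions by their \emph{shooting data}
\[
z=(m,\rho)=\big(u(0),\ w(0)+\eps\log w(0)\big),
\]
which range over all of $\RR^2$. If $\eps_n\to0$ and $\rho_n\to\rho$, then $w_n(0)\to\max(\rho,0)$ and $\eps_n\log w_n(0)\to\min(\rho,0)$. One coordinate thus records both the slope of a layer and an exponentially small slope. The equation gives
\begin{equation}\label{w}
w'=\big(\lambda(\theta^\eps,u)-\xi\big)u',\qquad \eps(\log w)'=\lambda(\theta^\eps,u)-\xi .
\end{equation}
For $\eps\le1$, the first identity and the mean value theorem imply
\begin{equation}\label{wbound}
\max_{[0,M]}w\le C\big(u(M)-u(0)\big),\qquad \max_{[-M,0]}w\le C\big(u(0)-u(-M)\big).
\end{equation}
In the next proposition, $M\in(0,\infty)$ need not bound the wave speeds.

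\begin{proposition}\label{prop:half}
Let $u_n$ solve \eqref{ode} with viscosity $\eps_n\to0$, fluxes $f^n\to f$ and shooting data $z_n\to z=(m,\rho)$. Then $u_n(\eps_n\cdot)\to\U_z$ in $C^1_{\rm loc}$, and the following hold.
\begin{enumerate}
\item If $u_n(M)=b$ for all $n$, then $z\in\Gamma_+$ and $u_n\to\W(\cdot;f_+,\beta,b)$ in $L^1(0,M)$, where $\beta=\U_z(+\infty)$.
\item If $G_+(z)\ne0$, then $u_n(M)-b$ has the sign of $G_+(z)$ for large $n$.
\end{enumerate}
Symmetric statements hold for $a-u_n(-M)$ and $G_-$.
\end{proposition}

\begin{proof}
The first assertion is continuous dependence for the rescaled equation. We prove (1) in two steps, and then deduce (2).

\emph{Step 1: the outer limit.} We have $\beta\le b$, and $\U_z'(+\infty)=0$ because $\U_z'$ is integrable and Lipschitz on $[0,\infty)$. Choose $y_n\to\infty$ so slowly that $\xi_n=\eps_ny_n\to0$, $u_n(\xi_n)\to\beta$ and $w_n(\xi_n)\to0$. If $\beta=b$, the convergence of $u_n$ is clear.

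Otherwise let $X_n$ be the inverse of $u_n$. Along a subsequence, $X_n$ converges pointwise on $(\beta,b]$ to a nondecreasing function $X$ with values in $[0,M]$. Since $\theta^{\eps_n}\to1$ uniformly on $[\xi_n,M]$, integration of \eqref{w} gives, locally uniformly on $(\beta,b]$,
\begin{equation}\label{W}
w_n(X_n(k))\to W(k):=f_+(k)-F(k),\qquad F(k):=f_+(\beta)+\int_\beta^kX .
\end{equation}
Thus $f_+\ge F\ge f_+(\beta)$ on $[\beta,b]$, and $W(\beta)=0$. Since $X_n'=\eps_n/w_n(X_n)$, the function $X$ is locally constant on $\{W>0\}$. In particular, $X=M$ near $b$ if $W(b)>0$.

For all but countably many $\xi\in(0,M)$, the convex function $F(k)-\xi k$ has a unique minimizer $k_\xi$ on $[\beta,b]$. Then $X<\xi$ on $(\beta,k_\xi)$ and $X>\xi$ on $(k_\xi,b)$, so that $u_n(\xi)\to k_\xi$. The properties of $X$ just noted force $W(k_\xi)=0$. Hence $k_\xi$ is also the unique minimizer of $f_+(k)-\xi k$. By \eqref{osher}, the limit is $u=\W(\cdot;f_+,\beta,b)$, whatever the subsequence.

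\emph{Step 2: $z\in\Gamma_+$.} We know that $f_+(\beta)=\min_{[\beta,b]}f_+$. If $\rho>0$, Lemma~\ref{lem:upper} applies. If $\rho\le0$, then $\beta=m$ and $E_+(m)=0$, and \eqref{w} gives
\begin{equation}\label{log}
\eps_n\log w_n\to\rho-h\qquad\text{uniformly on }[0,M].
\end{equation}
By \eqref{wbound}, $\rho\le h$. On $(0,\sigma_+(m))$ we have $u=m$, and $h$ decreases there to the value $-D_+(m)=r_+(m)$. So $\rho\le r_+(m)$, which suffices if $m=b$.

Suppose that $m<b$ and $\rho<r_+(m)$. By \eqref{log}, $u_n'\to0$ uniformly on $[0,\sigma_++\delta]\cap[0,M]$ for some $\delta>0$. If $\sigma_+=M$, this contradicts $u_n(M)=b$. If $\sigma_+<M$, it contradicts the fact that $u>m$ on $(\sigma_+,M)$. Hence $\rho=r_+(m)$.

\emph{Step 3: proof of (2).} Suppose that $G_+(z)>0$. The set $\{G_+>0\}$ is open and connected, so it contains a compact connected set $K$ which includes $(b+1,0)$ and a neighborhood of $z$. By (1) and compactness, for large $n$ no solution with shooting data in $K$ takes the value $b$ at $M$. The sign of $u(M)-b$ is therefore constant on $K$, and it is positive at $(b+1,0)$.

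If $G_+(z)<0$, we use the point $(b-1,-R)$ instead, with $R$ large. There $w\le e^{(C-R)/\eps_n}$ by \eqref{w}, so that $u(M)\to b-1$.
\end{proof}

\begin{corollary}\label{cor:compact}
Problem \eqref{ode}--\eqref{bc} always has a solution. If $u_n$ are solutions with $\eps_n\to0$ and $f^n\to f$, their shooting data $z_n$ are bounded and accumulate only on $\Gamma_-\cap\Gamma_+$. The sequence $u_n$ converges to the pair associated with $z$ if and only if $z_n\to z$.
\end{corollary}

\begin{proof}
The solution with $u(-M)=a$ and $u'(-M)=s\ge0$ satisfies $u(M)\ge a+2Mse^{-C/\eps}$, and $u(M)=a$ for $s=0$. Some $s$ therefore gives $u(M)=b$. Next, \eqref{wbound} bounds $\rho_n$ from above, and $\eps_n(b-a)/(2M)\le\max w_n\le w_n(0)e^{C/\eps_n}$ bounds it from below. The rest follows from Propositions~\ref{prop:half} and~\ref{prop:bij}.
\end{proof}

\section{Study of the converse implications}\label{sec:converse}

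\subsection{Construction of viscous solutions}

Given $g\in\F$, a superscript $t$ refers to the fluxes $f+tg$. We say that $g$ \emph{unfolds} a point $z\in\Gamma_-\cap\Gamma_+$ if the map $(\zeta,t)\mapsto(G_-^t(\zeta),G_+^t(\zeta))$ takes values in all four open quadrants in every neighborhood of $(z,0)$. Thus $z$ is a crossing exactly when $g=0$ unfolds it. Theorem~\ref{thm:all} rests on two lemmas.

\begin{lemma}\label{lem:degree}
Suppose that $g$ unfolds $z$, and let $f^\eps\to f$. Then there are $t_\eps\to0$ and solutions of \eqref{ode}--\eqref{bc} with fluxes $f^\eps+t_\eps g$ whose shooting data tend to $z$.
\end{lemma}

\begin{lemma}\label{lem:push}
Let $z=(m,\rho)\in\Gamma_-\cap\Gamma_+$ with $m<b$; here $M=\infty$ is allowed. There exist a smooth pair $g$, a closed disc $Q$ centered at $z$, and homeomorphisms $\iota_t$ of the plane, tending locally uniformly to the identity together with their inverses as $t\to0$, such that for small $t\ne0$ and all $\zeta\in Q$,
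\begin{equation}\label{push}
\sgn G_-^t(\iota_t\zeta)=\sgn G_-(\zeta),\qquad\quad tG_+(\zeta)\ge0\ \Rightarrow\ tG_+^t(\iota_t\zeta)>0 .
\end{equation}
In particular, $g$ unfolds $z$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Let $\mathcal O$ be a ball centered at $(z,0)$. Choose four points near its center at which $(G_-^t,G_+^t)$ has the signs $(+,-)$, $(+,+)$, $(-,+)$, $(-,-)$. By (C), if they are close enough to the center, they can be joined cyclically by four paths in $\mathcal O$ on which, respectively,
\[
G_-^t>0,\qquad G_+^t>0,\qquad G_-^t<0,\qquad G_+^t<0 .
\]
Let $\Psi^\eps(\zeta,t)=(a-u(-M),\,u(M)-b)$, where $u$ solves \eqref{ode} with shooting data $\zeta$ and fluxes $f^\eps+tg$. This map is continuous. By Proposition~\ref{prop:half}(2) and compactness, for all small $\eps$ it sends the four paths into the right, upper, left and lower open half-planes. The image loop has winding number one about the origin. Since the loop is contractible in $\mathcal O$, the map $\Psi^\eps$ vanishes somewhere in $\mathcal O$. We conclude by letting the radius of $\mathcal O$ tend to zero slowly with $\eps$.
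\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:push}]
The last assertion follows from \eqref{push}. Indeed, at $\iota_tz$ the function $G_+^t$ has the sign of $t$, while $G_-^t$ vanishes there and so takes both signs nearby.

\emph{Case $\rho>0$.} Let $\iota_t$ be the identity, let $\beta=\U_z(+\infty)$, and let $y_0>0$ be large. Take $g=(\gamma,\gamma)$, where $\gamma$ is smooth and nondecreasing, equals $-1$ up to $\U_z(y_0)$, and vanishes on a neighborhood of $[\beta,\infty)$. For $\zeta$ near $z$, the perturbation changes neither $\U_\zeta$ on $y\le0$ nor $f_-'$ below $\U_\zeta(0)$. Lemma~\ref{lem:upper} gives the first part of \eqref{push}.

For $\U=\U_\zeta^t$, define $c(y)$ by the first of the equations
\[
\U'=f_+(\U)+t\gamma(\U)-c,\qquad c'=(1-\theta)(f_+'-f_-')(\U)\,\U' ;
\]
the second then follows from \eqref{layer}. By the proof of Lemma~\ref{lem:wave}, $c(y)$ converges in $C^1_{\rm loc}$, as a function of $(\zeta,t)$, to the constant $c_\infty$ appearing in \eqref{signup}. At $(z,0)$ we have $f_+>f_+(\beta)$ on $[m_+,\beta)$. Hence $\min_{[m_+,b]}(f_++t\gamma)=f_+(\beta)$ for all $(\zeta,t)$ near $(z,0)$, and $G_+^t(\zeta)$ has the sign of $f_+(\beta)-c_\infty$. It suffices to prove that $\partial_tc_\infty(z,0)<0$.

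At $(z,0)$, the derivatives $\eta=\partial_t\U$ and $\kappa=\partial_tc$ satisfy $\eta(y_0)=0$, $\kappa(y_0)=-1$ and
\[
\eta'=f_+'(\U)\eta+\gamma(\U)-\kappa,\qquad
\kappa'=(1-\theta)\big((f_+''-f_-'')(\U)\,\U'\eta+(f_+'-f_-')(\U)\,\eta'\big).
\]
Since $|\gamma|\le1$, we get $|\eta|+|\kappa|\le Ce^{C(y-y_0)}$ for $y\ge y_0$, with $C$ independent of $y_0$ and $\gamma$. Consequently $|\kappa(\infty)+1|\le C\int_{y_0}^\infty e^{Cy-y^2/2}dy<1$ if $y_0$ is large enough.

\emph{Case $\rho\le0$.} Take $g_-=0$, $g_+(k)=k$ and $\iota_t=(\Omega_-^t)^{-1}\Omega_-$. Then $G_-^t\circ\iota_t=G_-$. The perturbation adds $t$ to $\mu_+$ and to $f_+'$. At states near $m$, the function $E_+^t$ thus decreases strictly in $t$ while $\mu_++t<0$, and $D_+^t$ increases strictly while $\mu_++t>0$. So $r_+^t$ decreases strictly in $t$. This proves \eqref{push} in the closed lower half-plane, where $\iota_t$ and $\Omega_+^t$ are the identity.

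It remains to treat points $\zeta$ of the open upper half-plane when $\rho=0$. In this case $\mu_+(m)=0$. Put $(m_t,p_t)=\Omega_+^t\iota_t\zeta$. By Lemma~\ref{lem:wave}, $p_t>0$ and $|\partial_tm_t|+|\partial_tp_t|\le Cp_t$. By \eqref{signup}, $G_+^t(\iota_t\zeta)$ has the sign of
\[
\psi(t)=\min_{k\in[m_t,b]}\psi_k(t),\qquad \psi_k(t)=p_t+f_+(k)-f_+(m_t)+t(k-m_t).
\]
If $\psi(t)=0$, every minimizer $k$ satisfies $k>m_t$ and
\[
p_t=-\big(f_+[m_t,k]+t\big)(k-m_t)\le\big(|\mu_+(m_t)|+|t|\big)(k-m_t).
\]
The factor $|\mu_+(m_t)|+|t|$ is as small as we wish when $Q$ and $t$ are small. Therefore $\partial_t\psi_k\ge k-m_t-Cp_t\ge p_t>0$. Both one-sided derivatives of $\psi$ are thus positive at each of its zeros. So $\psi$ vanishes at most once, passing from negative to positive values, and \eqref{push} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Attainable pairs, and hence stable pairs, are admissible by Corollary~\ref{cor:compact}. Conversely, let $z=(m,\rho)$ correspond to an admissible pair. After exchanging the two sides if necessary, we may assume that $m<b$. The two lemmas and Corollary~\ref{cor:compact} show that the pair is attainable. If $z$ is a crossing, Lemma~\ref{lem:degree} with $g=0$ shows that it is stable.

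Suppose that $z$ is not a crossing, and take $g$ and $Q$ from Lemma~\ref{lem:push}. After shrinking $Q$, we have $tG_+\ge0$ on $\Gamma_-\cap Q$ for one sign of $t$. For small $t$ of that sign, \eqref{push} shows that $\Gamma_-^t\cap\Gamma_+^t$ misses $\iota_t(Q)$, which contains a fixed closed disc $Q'$ centered at $z$. By Proposition~\ref{prop:half}(1), there is $\eps(t)>0$ such that, for $\eps<\eps(t)$, no solution of \eqref{ode}--\eqref{bc} with fluxes $f+tg$ has its shooting data in $Q'$. Let $t_\eps\to0$ so slowly that $\eps<\eps(t_\eps)$. By Corollary~\ref{cor:compact}, no solutions with fluxes $f+t_\eps g$ converge to the pair.
\end{proof}

\subsection{Crossing is the generic situation}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Taking countable intersections and unions, we may restrict attention to data with $-L<a<b<L$. By Theorem~\ref{thm:all}, we must show that all common points are crossings. By Remark~\ref{rem:M}, we may take $M=\infty$ for this purpose.

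\emph{Step 1: the exceptional curves.} For a closed disc $Q$ with rational center and radius, and signs $s=(s_-,s_+)\in\{\pm1\}^2$, consider the continuous function
\[
\phi_{Q,s}(a,b;f)=\max_{z\in Q}\ \min\big(s_-G_-(z),\,s_+G_+(z)\big).
\]
Fix $f$. By \eqref{mono}, the subsets $\{\phi_{Q,s}>0\}$ and $\{\phi_{Q,s}\ge0\}$ of the $(a,b)$-plane are mapped into themselves by all translations in one closed quadrant. The boundary of such a set is empty or is the graph of a $1$-Lipschitz function over a diagonal. Let $\mathcal E$ be the union of these boundaries. If $\phi_{Q,s}$ vanishes at a point outside $\mathcal E$, then it vanishes on a neighborhood of that point.

Suppose that $(a,b)\notin\mathcal E$ and that $z\in\Gamma_-\cap\Gamma_+$ is not a crossing. Some open quadrant is then missed near $z$. So there are signs $s$ and rational discs with $z\in Q'\subset\operatorname{int}Q$ such that
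\begin{equation}\label{bad}
\phi_{Q',s}=\phi_{Q,s}=0
\end{equation}
at $(a,b)$, and therefore at all nearby data.

\emph{Step 2: generic fluxes.} Fix rational data, signs $s$, and rational discs $Q'\subset\operatorname{int}Q$. The set of $f\in\F$ satisfying \eqref{bad} is closed. We claim that its interior is empty. For such an $f$, choose $\zeta\in Q'$ with $\min(s_-G_-,s_+G_+)(\zeta)=0$. If only one of the two terms vanished, (C) would give $\phi_{Q,s}>0$. Hence $\zeta\in\Gamma_-\cap\Gamma_+$. By Lemma~\ref{lem:push} or its mirror image, some $g$ unfolds $\zeta$. Then $\phi_{Q,s}>0$ for fluxes $f+tg$ with arbitrarily small $t$, which proves the claim.

The complement of these countably many nowhere dense sets is residual. For $f$ in it, \eqref{bad} holds at no rational data. By Step~1, all common points are crossings when $(a,b)\notin\mathcal E$.

\emph{Step 3: convex or concave fluxes.} Suppose that $f_+$ is strictly concave, and let $z$ be as in Step~1. We claim that, when $b$ is replaced by a nearby $b'\ne b$, the value $G_+(z)$ has the sign of $b-b'$. If $\rho>0$, then $f_+'(\beta)\le0$ and $f_+(\beta)=\min_{[\beta,b]}f_+$ force $\beta=b$, and the claim follows from Lemma~\ref{lem:upper}. If $\rho\le0$, it holds because $\mu_+(m)=f_+[m,b]$ decreases strictly in $b\ge m$, so that $r_+(m)$ increases strictly.

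We can thus make $s_+G_+(z)>0$ while keeping $G_-(z)=0$. By (C) we then have $\phi_{Q,s}>0$, contrary to \eqref{bad}. The case of a strictly concave $f_-$ is symmetric. If both fluxes are strictly convex, we apply Theorem~\ref{thm:convex}(1) below, whose proof does not use the present theorem. All these pairs can therefore be added to $\mathcal G$.
\end{proof}

\section{The case of genuinely nonlinear fluxes}\label{sec:convex}

\subsection{Classification for all data}

For convex fluxes we can decide every candidate containing a moving wave, including those on the exceptional curves. The equation $D_-=D_+$ for the intermediate state of a double wave, and the uniqueness of its solution, are due to \cite[Proposition 5.2]{BCL2}.

\begin{theorem}\label{thm:convex}
Let $f_-$ and $f_+$ be strictly convex.
\begin{enumerate}
\item If $u_L<u_R$, there is exactly one admissible pair, and it is stable. Let $k_\pm$ minimize $f_\pm$ on $[u_L,u_R]$. If $k_-<k_+$, then $(\alpha,\beta)=(k_-,k_+)$. Otherwise $\alpha=\beta$ is the minimizer of $f_-+f_+$ on $[u_L,u_R]$.
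\item If $u_L>u_R$, define $D_\pm$ by \eqref{D} with $\sigma_-(m)=\min(0,f_-[u_L,m])$ and $\sigma_+(m)=\max(0,f_+[m,u_R])$. The CRD solutions other than the standing jump from $u_L$ to $u_R$ are exactly the following:
\begin{itemize}
\item the single $f_+$-shock, when $D_+(u_L)>D_-(u_L)$;
\item the single $f_-$-shock, when $D_-(u_R)>D_+(u_R)$;
\item the double shock with intermediate state $m\in(u_R,u_L)$, when $D_-(m)=D_+(m)>0$.
\end{itemize}
Each of them, with its constant layer, is stable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
By Corollary~\ref{cor:compact}, an admissible pair exists, and it is stable if it is unique. Condition (A2) requires $\alpha\le k_-$ and $\beta\ge k_+$. For a nonconstant layer, Lemma~\ref{lem:upper} gives the reverse inequalities.

If $k_+\le k_-$, the layer is thus a constant $m\in[k_+,k_-]$. This determines $m$ if $k_+=k_-$. If $k_+<k_-$, then $f_-'\le0\le f_+'$ and $f_+'-f_-'>0$ on this interval, and $2(D_+-D_-)=(f_+'-f_-')(f_+'+f_-')$ there. So \eqref{balance} says that $m$ minimizes $f_-+f_+$.

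If $k_-<k_+$, the layer joins $k_-$ to $k_+$. On $(k_-,k_+)$ we have $f_+'<0<f_-'$, so $\lambda(\theta(y),k)$ decreases strictly in $y$. Given two layers, let $y_i(k)$ be their inverses and $w_i=1/y_i'$. Then $w_i'=\lambda(\theta(y_i),k)$, and $w_i$ vanishes at both ends. The function $\pi=(w_1-w_2)(y_1-y_2)$ satisfies
\[
\pi'=(w_1'-w_2')(y_1-y_2)-\frac{(w_1-w_2)^2}{w_1w_2}\le0,
\]
and the derivative of $(w_1-w_2)^2$ has the sign of $-\pi$. A negative value of $\pi$ would contradict the vanishing of $w_1-w_2$ at $k_+$, and a positive value its vanishing at $k_-$. So $\pi\equiv0$, and the formula for $\pi'$ gives $y_1=y_2$.
\end{proof}

\begin{proof}[Proof of (2)]
After reflection, $a<b$ and both fluxes are strictly concave. Let $z=(m,\rho)$ be a common point. If $\rho>0$, then $(\alpha,\beta)=(a,b)$ by Lemma~\ref{lem:upper}. If $\rho=0$, each fan is absent or is a standing shock. In both cases $u$ is the standing jump. We may thus assume that $\rho<0$.

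If $a<m<b$, the condition for a common point is $-\rho=D_-(m)=D_+(m)>0$. Near $m$, the function $D_+$ decreases strictly and $D_-$ increases strictly, so $z$ is a crossing. If $m=a$, the condition is $-\rho=D_+(a)\ge D_-(a)$. When the inequality is strict, the graph of $-D_+$ crosses the vertical part of $\Gamma_-$. The case $m=b$ is symmetric. By Theorem~\ref{thm:all}, it only remains to exclude the single shock when
\[
D_+(a)=D_-(a)>0 .
\]

Put $\sigma=f_+[a,b]\in(0,M)$ and $\nu=f_-'(a)\in(-M,0)$, so that $\sigma f_+'(a)-\sigma^2/2=\nu^2/2$. Suppose that solutions $u=u^\eps$ converge to this shock along a sequence. Their shooting data then tend to $(a,-\nu^2/2)$. Fix $k\in(a,b)$ with $f_+'(k)>\sigma$, and define $X=X^\eps$ by $u(X)=k$. Then $X\to\sigma$, and \eqref{W} and \eqref{wbound} give
\begin{equation}\label{contra}
w(X)\to f_+(k)-f_+(a)-\sigma(k-a)>0,\qquad w(\nu)\to0 .
\end{equation}

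We first show that $X\le\sigma+C\eps$. By \eqref{log}, $w$ is exponentially small on $[0,\sigma/2]$. On $[\sigma/2,X]$ we have $\eps(\log w)'\ge f_+'(k)-X-o(1)\ge c>0$, so that $w(\xi)\le Ce^{-c(X-\xi)/\eps}$. Hence $\int_0^X(X-\xi)u'\le C\eps$, and
\[
\int_0^M\xi u'\,d\xi\ge X\big(b-u(0)\big)-C\eps .
\]
Next we integrate the first identity in \eqref{w} over $[0,M]$. Both $w(0)$ and $\int_0^M(1-\theta^\eps)u'$ are exponentially small, and $w(M)>0$. Using concavity, we obtain
\[
\int_0^M\xi u'\,d\xi\le f_+(b)-f_+(u(0))+C\eps\le\sigma\big(b-u(0)\big)+C\eps .
\]
The bound on $X$ follows. Finally, $f_\pm'(u)\le f_\pm'(a)$, and $\theta^\eps$ is within $O(\eps)$ of the Heaviside function in $L^1$. Therefore
\[
\eps\log\frac{w(X)}{w(\nu)}\le\int_\nu^X\big(\lambda(\theta^\eps,a)-\xi\big)d\xi
=-\frac{\nu^2}2+Xf_+'(a)-\frac{X^2}2+O(\eps)\le C\eps ,
\]
which contradicts \eqref{contra}.
\end{proof}

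\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
The shock speed is $1+u_L-\sqrt{1+2u_L}>0$, and $D_+(u_L)=u_L^2/2=D_-(u_L)$. The shock is admissible by \eqref{balance}, and it is excluded by Theorem~\ref{thm:convex}(2).
\end{proof}

\begin{remark}\label{rem:quad}\rm
For the same two fluxes and $u_L=-1/2<u_R$, the CRD solution is a single $f_+$-rarefaction. The minimum $-1/8$ of $h$ is also attained at $\xi=-1/2\notin\supp u'$. Equality in (A3) is thus not a necessary condition.
\end{remark}

\subsection{Ordered characteristic speeds}

For $f_-(k)=k^2/2$ and $f_+(k)=(k-c)^2/2$ with $c>0$, the diagram in \cite[Section 5.4]{BCL2} retains two candidates in some regions. Only one of them occurs, for a reason that does not involve convexity.

\begin{proposition}
If $f_+'\le f_-'$ between $u_L$ and $u_R$, all admissible pairs have the same outer solution. It is the unique CRD solution.
\end{proposition}

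\begin{proof}
Given an admissible pair, define $X,W,\Theta$ on $[a,b]$ as follows. On $[a,\alpha]$, let $F$ be the convex envelope of $f_-$ over that interval, and set $(X,W,\Theta)=(F',f_--F,0)$. On $[\beta,b]$, do the same with $f_+$ and $\Theta=1$. On $(\alpha,\beta)$, set $(X,W,\Theta)=(0,\,\U'\circ\U^{-1},\,\theta\circ\U^{-1})$.

Then $X$ is nondecreasing, with generalized inverse $u$. The function $W\ge0$ is Lipschitz, vanishes at $a$, at $b$ and on $\supp dX$, and satisfies $W'=\lambda(\Theta,k)-X$. Moreover $\Theta=0$ where $X<0$, and $\Theta=1$ where $X>0$. For two pairs we therefore have $(X_1-X_2)(\Theta_1-\Theta_2)\ge0$, and
\[
0\le\int W_1\,dX_2+\int W_2\,dX_1=\int_a^b(X_1-X_2)(W_1'-W_2')\,dk\le-\int_a^b(X_1-X_2)^2dk .
\]
Hence $X_1=X_2$ almost everywhere.
\end{proof}

\section{Two non-convex examples}\label{sec:examples}

\subsection{An admissible solution that is never a limit}

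\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Here $f_-'=-1-k^4$ and $f_+'=1+k^2$. The candidate vanishes on $[-1,1]$. It equals $-(-\xi-1)^{1/4}$ on $[-1-a^4,-1]$ and $(\xi-1)^{1/2}$ on $[1,1+b^2]$. The minimum $-1/2$ of $h$ is attained exactly on these two intervals, so the pair is admissible, with equality in (A3).

Suppose that $u^\eps$ converges to it along a sequence. For $\xi\ge0$ put $P(\xi)=u^\eps(\xi)$ and $N(\xi)=-u^\eps(-\xi)$, and let $m=u^\eps(0)\to0$. Fix $0<\delta<\min(a^4,b^2,1/516)$. For small $\eps$ we have $P^2\le1/516$ on $[0,1+\delta]$, and \eqref{log} gives $P'\le1$ on $[0,1/2]$. Since $\theta^\eps(-s)=1-\theta^\eps(s)$ and $\theta^\eps(s)\ge1/2$ for $s\ge0$, equation \eqref{w} yields
\[
\eps\log\frac{P'(\xi)}{N'(\xi)}=\int_0^\xi\Big(\theta^\eps(P^2-N^4)+(1-\theta^\eps)(N^2-P^4)\Big)ds
\ge\int_0^\xi\Big(\tfrac12P^2-N^4-P^4\Big)ds .
\]

Note that $N'(0)=P'(0)$. Let $[0,\xi_0]$ be the maximal interval in $[0,1+\delta]$ on which $N'\le2P'$. There $|N|\le3|m|+2|P|$, so $N^4\le648m^4+128P^4$, and the last integrand is at least $P^2/4-648m^4$. On $[0,|m|/2]$ we have $P^2\ge m^2/4$, so the integrand is at least $m^2/32$ for small $\eps$. The integral is thus nonnegative for $\xi\le|m|/2$, and it is at least $|m|^3/64-1296m^4\ge0$ for larger $\xi\le\xi_0$.

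It follows that $N'\le P'$ on $[0,\xi_0]$, and hence $\xi_0=1+\delta$. Integration gives $N(1+\delta)+m\le P(1+\delta)-m$. In the limit, $\delta^{1/4}\le\delta^{1/2}$, which is false.
\end{proof}

\subsection{Three double-wave limits}

In \cite[Section 6.3]{BCL2}, three candidates are found numerically for
\[
f_-(k)=\frac{k^4}{16}-\frac{k^2}2-k,\qquad f_+(k)=f_-(-1-k),\qquad (u_L,u_R)=\big(-\tfrac52,\tfrac32\big).
\]

\begin{proposition}
For these fluxes and data, each of the intervals $(-\frac52,-2)$, $(-2,1)$ and $(1,\frac32)$ contains the intermediate state of a double-wave CRD solution.
\end{proposition}

\begin{proof}
On $[a,b]$ we have $f_-'<0<f_+'$, so $r_\pm=-D_\pm<0$. Also $D_+(m)=D_-(-1-m)$. The inequality $D_-\le(f_-')^2/2$, which is an equality at $a$, gives
\[
D_-(-\tfrac52)=\tfrac12\big(\tfrac{77}{32}\big)^2>\tfrac12\big(\tfrac{53}{32}\big)^2\ge D_-(\tfrac32),\qquad D_-(-2)\le\tfrac12 .
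\]
Moreover $f_-'(1)=-7/4$, and $f_-[k,1]=-1+(1+k)(k^2-7)/16\le-1/2$ on $[a,1]$. Hence $D_-(1)\ge3/4$. The function $D_+-D_-$ therefore has the signs $-,+,-,+$ at the points $-\frac52,-2,1,\frac32$.

In each of the three intervals, choose $m_1<m_2$ at which these signs are opposite. Consider the region $m_1\le m\le m_2$, $|\rho+D_-(m)|\le\eta$, with $\eta>0$ small. The function $G_-$ has opposite signs on its top and bottom, and $G_+$ has opposite signs on its two vertical sides. By Proposition~\ref{prop:half}(2) and the winding number argument of Lemma~\ref{lem:degree}, for every small $\eps$ the region contains the shooting data of a solution of \eqref{ode}--\eqref{bc}. Any limit point gives the required CRD solution.
\end{proof}

\section{Concluding remarks}

The conditions of \cite{BCL2} express that two curves meet, and the viscous problem realizes a meeting point stably exactly when the curves cross. For the fluxes and data of Theorem~\ref{thm:gen} the two notions coincide, so the regularization selects nothing beyond (A1)--(A3).

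Two matters are not settled here. At a contact without crossing, we give no general rule for the unperturbed problem; by Theorem~\ref{thm:all}, the answer there can be reversed by a vanishing perturbation of the fluxes. Also, the existence of a nonconstant layer with given end states remains a question about the ordinary differential equation \eqref{layer}, for which we give no closed formula.

\end{document}
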